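# The sharp form of Gibbs' theorem for classical and quantum open systems with incomplete statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalized entropy of an open system with incomplete statistics is known to be negative away from equilibrium. We determine how negative it must be at a given distance from equilibrium, for every incompleteness parameter $q>0$. For each classical Hamiltonian on a continuous phase space, the exact answer is a concave maximization in three variables. The same bound holds for all quantum systems if and only if $q\ge 2/3$. For smaller $q$ the distance must be multiplied by $\sqrt{q/[2(1-q)]}$, and this factor is optimal. We also obtain a bound independent of the Hamiltonian that is optimal at every distance. It covers the range $q<1/2$, where no general inequality of Pinsker's form exists.

## I. INTRODUCTION

Among the generalizations of the Boltzmann-Gibbs (BG) entropy, the one due to Tsallis [1] leads to equilibrium distributions of power law form. Wang [2] adapted it to systems whose states or interactions are only partly known, by normalizing the $q$th powers of the probabilities. The resulting formalism is called incomplete statistics (IS).

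According to Gibbs' theorem, no distribution has more entropy than the canonical one with the same mean energy. An open system does not keep its mean energy, so Klimontovich [3] first adjusted the equilibrium state until the two energies agree. The entropy difference that remains is the renormalized entropy, and its negativity is his S-theorem. Bağcı [4] extended this theorem to IS and proposed the renormalized entropy as a measure of self-organization. Related results hold in Tsallis statistics [5]. These theorems fix a sign, but they do not say how much entropy must be lost to produce a given change of state.

For BG entropy this question is well understood. The renormalized entropy is minus a Kullback-Leibler divergence [6], whose least value at a given variational distance is known for classical [7] and quantum [8] states. There are also versions for a fixed reference distribution [9] and, by convex duality, for $f$-divergences [10].

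For $q\neq1$ the relevant divergence is of Bregman type. It is not monotone under stochastic maps, so the usual reduction to two states is unavailable. Quadratic Csiszár-Kullback bounds around particular power law profiles are used in nonlinear diffusion [11, 12]. The closest sharp result is that of Beretta, Cesari and Colomboni [13], who found the best quadratic bound for classical distributions on $w$ states. They also showed that no such bound exists when, in our notation, $q<1/2$ and $w\geq3$.

Here we find the exact bound for each classical Hamiltonian on a continuous phase space, and the optimal factor with which it passes to quantum systems. We then remove the dependence on the Hamiltonian. For $q\ge1/2$ this replaces the quadratic bounds of [13] by the exact curve and extends them to density matrices. For $q<1/2$ it gives a sharp power law.

Section II recalls the IS formalism. The three results are stated and derived in Section III, and Section IV contains the conclusions.

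## II. INCOMPLETE STATISTICS

The normalization, the expectation values and the entropy of IS are [2]

$$
\mathrm{Tr}\,p^q=1,\qquad \langle O\rangle=\mathrm{Tr}\,p^qO,\qquad S_q(p)=\frac{1-\mathrm{Tr}\,p}{1-q}. \tag{1}
$$

For a classical system, Tr is the integral over a $\sigma$-finite measure space, for instance the sum over $w$ accessible states. For a quantum system, $p$ is a positive operator, and the Hamiltonian $H$ is assumed to have a finite or countable orthonormal eigenbasis.

With $\alpha=1/q$ and $\rho=p^q$, the entropy becomes

$$
S_q=-\mathrm{Tr}\,\phi(\rho),\qquad \phi(x)=\frac{x^\alpha-x}{1-q},\qquad \phi''(x)=\alpha^2x^{\alpha-2}. \tag{2}
$$

We call $\rho\ge0$ admissible if $\mathrm{Tr}\,\rho$, $\mathrm{Tr}\,|H|\rho$ and $\mathrm{Tr}\,|\phi(\rho)|$ are finite. All states below are admissible.

Put $u_*=1/(q-1)$ and $\gamma=q/(1-q)$. The Legendre transform $g(u)=\sup_{x\ge0}[ux-\phi(x)]$ and its derivative are

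$$
g(u)=\frac1q\,[q(1-q)(u-u_*)]_+^{1/(1-q)},\qquad g'(u)=[q(1-q)(u-u_*)]_+^{\gamma}. \tag{3}
$$

For $q>1$ these formulas apply when $u<u_*$, and $g=+\infty$ otherwise. At $q=1$ we take $\phi(x)=x\ln x$ and $g(u)=e^{u-1}$.

The canonical distribution $\tilde p$ of IS is the normalized state

$$
\sigma\equiv\tilde p^{\,q}=g'(A),\qquad A=\mu-\beta H. \tag{4}
$$

It satisfies $\phi(\sigma)+g(A)=A\sigma$. For $q<1$, the levels with $A\le u_*$ are empty.

In a finite system, every mean energy strictly between the extreme levels is realized by a strictly positive distribution. The Lagrange multiplier theorem for convex problems then supplies $\mu$ and $\beta$ for that energy. In an infinite system we assume that the state (4) exists and is admissible.

## III. OPEN SYSTEMS WITH INCOMPLETE STATISTICS

Let $r$ be a nonequilibrium state and $\rho=r^q$. The energy $H$ may be the physical one, or the effective energy $-\ln_qp=(1-p^{1-q})/(1-q)$ of a reference distribution $p$. We renormalize the equilibrium by choosing $\mu$ and $\beta$ so that

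$$
\Delta N\equiv\mathrm{Tr}(\rho-\sigma)=0,\qquad \Delta U\equiv\mathrm{Tr}\,H(\rho-\sigma)=0. \tag{5}
$$

This includes the setting of [4], where $\tilde p$ is proportional to $p$. The renormalized entropy and the distance from equilibrium are

$$
R_q=S_q(r)-S_q(\tilde p),\qquad \delta=\tfrac12\mathrm{Tr}\,|\rho-\sigma|. \tag{6}
$$

By Eq. (1), $\delta$ is the largest change in the expectation value of an observable $0\le O\le1$.

The bound on $R_q$ is built from the equilibrium state alone. For a function $v$ of $H$, define

$$
\psi(v)=g(A+v)-g(A)-v\sigma\ \ge0,\qquad \Psi(m,b,\tau)=\mathrm{Tr}\max_\pm\psi(m+bH\pm\tau), \tag{7}
$$

where the maximum is taken separately at each energy. Then put

$$
L(\delta)=\sup_{m,b\in\mathbb R,\ \tau\ge0}\,[\,2\tau\delta-\Psi(m,b,\tau)\,]. \tag{8}
$$

We shall prove three statements, for all $q>0$ and $0<\delta<1$.

**(A)** *One has $L(\delta)>0$, and every classical system obeys*

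$$
R_q\le-L(\delta). \tag{9}
$$

*If the phase space has no atoms and $H$ is not almost everywhere constant on $\{\sigma>0\}$, then $-L(\delta)$ is exactly the supremum of $R_q$ over the states at distance $\delta$ that satisfy Eq. (5).*

**(B)** *Every quantum system obeys*

$$
R_q\le-L(\kappa_q\delta),\qquad 
\kappa_q=\begin{cases}1,&q\ge2/3,\\[2pt] \sqrt{\dfrac{q}{2(1-q)}},&q<2/3.\end{cases} \tag{10}
$$

*For no $q$ can $\kappa_q$ be replaced by a larger constant.*

For the third statement, let $d(x,y)=\phi(x)-\phi(y)-\phi'(y)(x-y)$, $\theta=\min(q,1)$ and $\nu=1/\theta-1$. Define

$$
\Lambda_q(\delta)=\inf_{x,y\ge0,\ x+y\le1-\delta}\big[d(x+\delta,x)^\theta+d(y,y+\delta)^\theta\big]^{1/\theta}. \tag{11}
$$

**(C)** *Every classical or quantum system with $w$ states obeys*

$$
R_q\le-w^{-\nu}\Lambda_q(\delta). \tag{12}
$$

*For each $q$ and $\delta$, the number $\Lambda_q(\delta)$ is the largest for which this holds for all finite systems. For $q\le1/2$,*

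$$
\Lambda_q(\delta)=\big[q^{-q}+(1-q)^{-q}\big]^{1/q}\,\delta^{1/q}. \tag{13}
$$

All three derivations use the convex functional

$$
F(\rho)=\mathrm{Tr}\,[\phi(\rho)-\phi(\sigma)-A(\rho-\sigma)], \tag{14}
$$

which equals $-R_q$ whenever Eq. (5) holds.

### A. Classical systems

Write $f(\rho)\ge0$ for the integrand in Eq. (14). The definition of $g$ gives, at each point,

$$
\sup_{x\ge0}\,[v(x-\sigma)-f(x)]=\psi(v). \tag{15}
$$

We take $v=m+bH\pm\tau$, with the sign of $\rho-\sigma$, and integrate:

$$
F(\rho)\ge m\,\Delta N+b\,\Delta U+2\tau\delta-\Psi(m,b,\tau). \tag{16}
$$

Together with Eq. (5), this proves Eq. (9).

To see that $L(\delta)>0$, choose $m=-\tau$ and $b=0$, so that $\Psi=\mathrm{Tr}\,\psi(-2\tau)$. The ratio $\psi(-2\tau)/\tau$ is at most $2\sigma$ and tends to zero pointwise as $\tau\to0$. Dominated convergence gives $\Psi=o(\tau)$, and hence $L(\delta)>0$.

For exactness we use Lyapunov's convexity theorem, in the manner of Aumann and Perles [14]. It says that on a space without atoms, given finitely many integrable functions and $t\in[0,1]$, some set carries the fraction $t$ of each integral.

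For an admissible $\rho$, not necessarily normalized, and a measurable function $J$ with values $\pm1$, let

$$
z(\rho,J)=\big(\Delta N,\ \Delta U,\ \mathrm{Tr}\,J(\rho-\sigma)\big),\qquad G(z)=\inf\{F(\rho):z(\rho,J)=z\}. \tag{17}
$$

The function $G\ge0$ is convex on $\mathbb R^3$. Indeed, given two pairs $(\rho,J)$, choose a set carrying the fraction $t$ of the eight integrals that define their values of $z$ and $F$. Using the first pair on this set and the second elsewhere realizes the convex combination of these values.

Next, $G$ is finite near $z_0=(0,0,2\delta)$. Take $0<t<1-\delta$ and a set $E$ carrying the fraction $t$ of both $\mathrm{Tr}\,\sigma$ and $\mathrm{Tr}\,H\sigma$. The pair

$$
(\rho,J)=\Big(\big(1+\tfrac{\delta}{t}\big)\sigma,\,1\Big)\ \text{on }E,\qquad (\rho,J)=\Big(\big(1-\tfrac{\delta}{1-t}\big)\sigma,\,-1\Big)\ \text{off }E \tag{18}
$$

has $z=z_0$. Every combination of $1$ and $H$ has the same $\sigma$-average on $E$ as on its complement, while $J$ does not. So $1$, $H$ and $J$ are linearly independent on $\{\sigma>0\}$. Adding $u\sigma$ to $\rho$, with $u$ a small bounded function, therefore moves $z$ over a neighborhood of $z_0$. These states are admissible because $\phi(c\sigma)=c^\alpha\phi(\sigma)+\phi(c)\sigma$.

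It follows that $G$ has a subgradient $(m,b,\tau)$ at $z_0$, and so

$$
G(z_0)\le2\tau\delta+\inf_{\rho,J}\mathrm{Tr}\,[f(\rho)-(m+bH+\tau J)(\rho-\sigma)]=2\tau\delta-\Psi(m,b,|\tau|). \tag{19}
$$

To justify the equality, exhaust the space by increasing sets $\Omega_n$ of finite measure on which $|H|\le n$ and $\sigma\le n$. On $\Omega_n$, minimize the integrand pointwise over $0\le\rho\le n$ and $J=\pm1$. Elsewhere put $\rho=\sigma$. These pairs are admissible. By Eq. (15) their integrands, which are nonpositive, decrease to $-\max_\pm\psi(m+bH\pm\tau)$, so monotone convergence applies.

Equation (19) gives $G(z_0)\le L(\delta)$. A state with $z=z_0$ satisfies Eq. (5) and has distance at least $\delta$. Mixing it with $\sigma$ brings the distance to exactly $\delta$ without increasing $F$. This completes the proof of (A).

As an illustration, take $q=1/2$ and an oscillator with constant density of states, so that $\mathrm{Tr}=\int_0^\infty d\varepsilon$ and $H=\varepsilon$. Let $\sigma=a_+$ with $a=1-\varepsilon/2$. Then $\Psi(0,0,4u)=4u^2+\frac43u^3$, and the choice $u=\sqrt{1+2\delta}-1$ gives

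$$
R_{1/2}\le-\tfrac83\big[(1+2\delta)^{3/2}-1-3\delta\big]. \tag{20}
$$

For small $\delta$, equality is attained by $\rho=(a+u)_+$ for $a<u$ and $\rho=a\pm u$ for $u\le a\le1$. The upper sign is used on an interval close to $[\frac14,\frac34]$, whose two endpoints are fixed by Eq. (5).

### B. Quantum systems

The sign of $\rho-\sigma$ need no longer commute with $H$, so a trace inequality must replace Eq. (15). Write $\kappa=\kappa_q$ and $g'[u,v]=(g'(u)-g'(v))/(u-v)$, with $g'[u,u]=g''(u)$. We start from the scalar inequality

$$
\kappa^2\,g'[u,v]\le\tfrac12\,[g''(u)+g''(v)],\qquad u,v\neq u_*, \tag{21}
$$

on the interval where $g$ is finite.

For $q\ge2/3$, Eq. (3) shows that $g''$ is convex. Its mean over an interval is then at most the mean of its endpoint values, which is Eq. (21).

For $q<2/3$ we have $0<\gamma<2$ and $\kappa^2=\gamma/2$. Put $x=u-u_*$ and $y=v-u_*$, with $x>y$. If $y>0$, Eq. (21) follows from

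$$
(x-y)(x^{\gamma-1}+y^{\gamma-1})-(x^\gamma-y^\gamma)=xy\,(y^{\gamma-2}-x^{\gamma-2})\ge0.
$$

If $y<0<x$, it reads $x^\gamma/(x-y)\le x^{\gamma-1}$, which is true. If $x<0$, both sides vanish.

Now let $B$ and $J$ be Hermitian matrices with $J^2=1$, and put $\Pi_\pm=(1\pm\kappa J)/2$. We claim that, for $\tau\ge0$ with $g(B+\tau)$ finite,

$$
\mathrm{Tr}\,g(B+\kappa\tau J)\le\mathrm{Tr}\,\Pi_+g(B+\tau)+\mathrm{Tr}\,\Pi_-g(B-\tau). \tag{22}
$$

For $q\ge2/3$ this is a case of the inequality of Kumar and Meka [15], which extends the Golden-Thompson inequality to functions with convex second derivative. The following argument covers all $q$.

Equation (21) survives convolution of $g$ with a narrow, smooth, nonnegative kernel, so we may assume that $g$ is smooth. On the triangle $0\le t\le\tau$, $|x|\le\tau-t$, set $h(t,x)=\mathrm{Tr}\,g(B+x+\kappa tJ)$. Work in an eigenbasis of the argument, with eigenvalues $\lambda_i$. The second derivative formula for trace functions [16], Eq. (21) and $\sum_j|J_{ij}|^2=1$ give

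$$
h_{tt}=\kappa^2\sum_{i,j}g'[\lambda_i,\lambda_j]\,|J_{ij}|^2\le\sum_ig''(\lambda_i)=h_{xx}. \tag{23}
$$

Thus $h$ solves the wave equation with a nonpositive source. By d'Alembert's formula,

$$
h(\tau,0)\le\tfrac12[h(0,\tau)+h(0,-\tau)]+\tfrac12\int_{-\tau}^{\tau}h_t(0,x)\,dx. \tag{24}
$$

Since $h_t(0,x)=\kappa\,\mathrm{Tr}\,Jg'(B+x)$, this is Eq. (22).

We apply it first in finite dimension, assuming $\Psi(m,b,\tau)<\infty$. Let $J$ be the sign of $\rho-\sigma$, taken as $+1$ on its kernel. Put $B=A+m+bH$ and $W=B+\kappa\tau J$. In an eigenbasis of $W$, convexity of $\phi$ gives

$$
\mathrm{Tr}\,\phi(\rho)\ge\sum_i\phi(\rho_{ii})\ge\mathrm{Tr}\,[W\rho-g(W)].
$$

Consequently,

$$
F(\rho)\ge\mathrm{Tr}\,(W-A)(\rho-\sigma)-\mathrm{Tr}\,[g(W)-g(A)-(W-A)\sigma]. \tag{25}
$$

By Eq. (22), the last trace is at most $\sum_\pm\mathrm{Tr}\,\Pi_\pm\psi(m+bH\pm\tau)$. The operators $\Pi_\pm$ are positive and add up to the identity, so evaluation in the eigenbasis of $H$ bounds this sum by $\Psi$. Hence

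$$
F(\rho)\ge m\,\Delta N+b\,\Delta U+2\kappa\tau\delta-\Psi(m,b,\tau). \tag{26}
$$

No normalization was used here. In infinite dimension we may therefore apply Eq. (26) to the compressions of $\rho$ and $\sigma$ to the first $n$ eigenvectors of $H$. They converge in trace norm, and their ordered eigenvalues increase to those of $\rho$ and $\sigma$. Since $|\phi|$ is increasing near zero, the entropies converge by dominated convergence. So Eq. (26) holds in general, and Eq. (10) follows.

It remains to show that $\kappa_q$ is optimal. For $q<2/3$, consider four states with

$$
A=-H=\mathrm{diag}(a_1,a_2,a_3,a_3),\qquad a_1>a_2>u_*>a_3,
$$

where $\sigma_j=g'(a_j)$ and $\sigma_1+\sigma_2=1$. The last two states are empty. Put

$$
M=\sum_{j=1}^2g''(a_j)=\gamma\sum_{j=1}^2\frac{\sigma_j}{a_j-u_*},\qquad \Gamma=\sum_{j=1}^2\frac{\sigma_j}{a_j-a_3}. \tag{27}
$$

Since $\Psi(0,0,\tau)=M\tau^2/2+O(\tau^3)$, we have $L(\delta)\ge(2+o(1))\delta^2/M$ as $\delta\to0$.

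Let $\rho$ have the eigenvalues $\lambda_1=\sigma_1+\eta$ and $\lambda_2=\sigma_2-\eta$, with eigenvectors $\cos\vartheta_j|j\rangle+\sin\vartheta_j|j+2\rangle$. Take $\vartheta_j=s/(a_j-a_3)$ with $s>0$ small. The energy condition determines $\eta$ through

$$
\eta\,(a_1-a_2)=\sum_{j=1}^2\lambda_j(a_j-a_3)\sin^2\vartheta_j=\Gamma s^2+O(s^4).
$$

Because $\phi'(\sigma_j)=a_j$, this gives $-R_q=\Gamma s^2+O(s^4)$.

The matrix $\rho-\sigma$ consists of two $2\times2$ blocks, with off-diagonal entries $\sigma_j\vartheta_j+O(s^3)$ and diagonal entries $O(s^2)$. Thus $\delta=\Gamma s+O(s^2)$ and $-R_q=(1+o(1))\delta^2/\Gamma$. An inequality $R_q\le-L(\kappa'\delta)$ therefore requires

$$
\kappa'^2\le\frac{M}{2\Gamma}\longrightarrow\frac\gamma2=\kappa_q^2\qquad\text{as }a_3\uparrow u_*. \tag{28}
$$

For $q\ge2/3$ we must exclude $\kappa'>1$. Take a finite system with at least two distinct occupied energies, and replace each state by a unit interval. This leaves $L$ unchanged, and (A) applies. Average a nearly optimal density over cells of length $1/n$. The averaging preserves Eq. (5), does not increase $F$, and changes the distance by $o(1)$ as $n\to\infty$.

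The cell masses form a diagonal state of the system in which every level is repeated $n$ times. Passing to that system multiplies $R_q$ by $n^{1-\alpha}$, and by (A) it multiplies $L$ by the same factor. Since $L$ is convex and finite on $(0,1)$, it is continuous there, so $-R_q/L(\delta)$ comes arbitrarily close to one. But convexity and $L(0)=0$ give $L(\kappa'\delta)\ge\kappa'L(\delta)$ for $\kappa'>1$. This completes the proof of (B).

### C. A bound independent of the Hamiltonian

For a system with $w$ states, put $X=\rho-\sigma$ and introduce the Bregman divergence

$$
D=\mathrm{Tr}\,[\phi(\rho)-\phi(\sigma)-\phi'(\sigma)X]. \tag{29}
$$

The operator $\phi'(\sigma)-A$ is positive and vanishes on the support of $\sigma$, so $-R_q=F\ge D$. We show that any two density matrices at distance $\delta$ satisfy

$$
D\ge\inf_{k,x,y}\big[k^{-\nu}d(x+\delta,x)+(w-k)^{-\nu}d(y,y+\delta)\big], \tag{30}
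$$

where $k=1,\dots,w-1$ and $x,y$ range as in Eq. (11). Equation (12) then follows from Hölder's inequality,

$$
k^{-\nu}d_1+(w-k)^{-\nu}d_2\ge w^{-\nu}(d_1^\theta+d_2^\theta)^{1/\theta}. \tag{31}
$$

Let $E$ project onto the positive eigenspace of $X$, let $k$ be its rank, and put $E'=1-E$. Then $\mathrm{Tr}\,EX=\delta=-\mathrm{Tr}\,E'X$. There are three ranges of $q$.

*The range $q\ge1$.* We may take $\sigma>0$. Put $\omega=\sigma+tX$ for $0\le t<1$, and work in its eigenbasis, with eigenvalues $\lambda_i$. Let $1/K(a,b)$ be the mean of $u^{\alpha-2}$ between $a$ and $b$, and write $K_{ij}=K(\lambda_i,\lambda_j)$. Taylor's formula reads

$$
D=\alpha^2\int_0^1(1-t)\sum_{i,j}\frac{|X_{ij}|^2}{K_{ij}}\,dt. \tag{32}
$$

The substitution $u\to ab/u$ shows that $1/K$ is $(ab)^{\alpha-1}$ times the mean of $u^{-\alpha}$. Jensen's inequality and the inequality of arithmetic and geometric means then give

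$$
K(a,b)\le(ab)^{1-\alpha}\Big(\frac{a+b}2\Big)^{\alpha}\le\frac{a^{2-\alpha}+b^{2-\alpha}}2. \tag{33}
$$

Define $Q(Y,Z)=\sum_{i,j}K_{ij}Y_{ij}Z_{ji}$ and $s=\mathrm{Tr}\,E\omega$. The first bound in Eq. (33) and Hölder's inequality imply

$$
Q(E,E)\le[\mathrm{Tr}\,(E\omega E)^2]^{1-\alpha}s^\alpha\le s^{2-\alpha}.
$$

Likewise $Q(E',E')\le(1-s)^{2-\alpha}$. The second bound and $E_{ii}=\sum_j|E_{ij}|^2$ imply

$$
Q(E,E')=\sum_{i,j}\Big(\frac{K_{ii}+K_{jj}}2-K_{ij}\Big)|E_{ij}|^2\ge0.
$$

Now take $Y=s^{\alpha-2}E-(1-s)^{\alpha-2}E'$ and $c=s^{\alpha-2}+(1-s)^{\alpha-2}$. Then $Q(Y,Y)\le c$ and $\mathrm{Tr}\,XY=c\delta$. The Cauchy-Schwarz inequality yields

$$
\alpha^2\sum_{i,j}\frac{|X_{ij}|^2}{K_{ij}}\ge\alpha^2c\,\delta^2=\delta^2[\phi''(s)+\phi''(1-s)]. \tag{34}
$$

Here $s=x+t\delta$ with $x=\mathrm{Tr}\,E\sigma$. Integration gives $D\ge d(x+\delta,x)+d(y,y+\delta)$ with $y=1-\delta-x$.

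*The range $1/2\le q<1$.* For $1<\alpha\le2$, $D$ is jointly convex in $(\rho,\sigma)$ [17]. It is also unitarily invariant, so averaging over the unitaries that commute with $E$ cannot increase it. The averaged states are uniform on the ranges of $E$ and $E'$. Since $d$ is homogeneous of degree $\alpha$, their divergence is the bracket in Eq. (30), again with $x=\mathrm{Tr}\,E\sigma$ and $y=1-\delta-x$.

*The range $q<1/2$.* Heinävaara's theorem on tracial joint spectral measures [18], applied to the function $t_+^\alpha$, provides a positive measure $\pi$ on $\mathbb R^2$ such that

$$
\mathrm{Tr}\,(s\rho+t\sigma)_+^\alpha=\int(sa+tb)_+^\alpha\,d\pi(a,b)\qquad\text{for all real }s,t. \tag{35}
$$

The choices $(s,t)=(-1,0)$ and $(0,-1)$ show that $\pi$ is concentrated on $a,b\ge0$. Differentiating in $s$ at $(0,1)$ gives $\mathrm{Tr}\,\rho\sigma^{\alpha-1}=\int ab^{\alpha-1}d\pi$. Therefore $D=\int d(a,b)\,d\pi$.

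For $q\le1/2$ the function $\phi''$ is nondecreasing, so subtracting $\min(a,b)$ from both arguments cannot increase $d(a,b)$. Also $d(u,0)=u^\alpha/(1-q)$ and $d(0,u)=u^\alpha/q$. Using Eq. (35) once more, and then convexity of $u^\alpha$,

$$
D\ge\frac{\mathrm{Tr}\,X_+^\alpha}{1-q}+\frac{\mathrm{Tr}\,X_-^\alpha}{q}\ge\Big[\frac{k^{-\nu}}{1-q}+\frac{(w-k)^{-\nu}}q\Big]\delta^\alpha. \tag{36}
$$

This proves Eq. (30). The same monotonicity puts the infimum in Eq. (11) at $x=y=0$, which gives Eq. (13).

To prove optimality we must respect the energy condition, which the two-block states above generally violate. We add a third block that acts as a heat reservoir. Choose $x,y>0$ nearly optimal in Eq. (11), with $x+y<1-\delta$. Let $\sigma$ and $\rho$ be uniform on three blocks of sizes $n_1,n_2,n_3$, with respective masses

$$
(s_j)=(x,\ y+\delta,\ 1-\delta-x-y),\qquad (s_j')=(x+\delta-\eta_+,\ y+\eta_-,\ s_3+\eta). \tag{37}
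$$

Here $\eta_\pm=\max(\pm\eta,0)$. For small $\eta$ their distance is exactly $\delta$, and $\sigma$ is canonical for $H=-\phi'(\sigma)$.

Put $c_j=w^\nu n_j^{1-\alpha}$. For $q\ne1$ the energy condition and the resulting entropy difference are

$$
\sum_jc_js_j^{\alpha-1}(s_j'-s_j)=0,\qquad -w^\nu R_q=\sum_jc_j\,d(s_j',s_j). \tag{38}
$$

For $q>1$, take $n_1=n_2=1$ and $n_3\to\infty$. For $q<1$, take $n_3=1$ and $w\to\infty$, with $n_1/w$ tending to the value of $k/w$ that gives equality in Eq. (31). In both cases $c_1$ and $c_2$ converge while $c_3\to\infty$.

By the intermediate value theorem, the energy condition has a solution $\eta=O(1/c_3)$. The reservoir then contributes $c_3\,O(\eta^2)\to0$, and $-w^\nu R_q$ tends to the expression under the infimum in Eq. (11).

For $q=1$, take $n_1=n_2=1$. The energy condition becomes $\sum_j(s_j'-s_j)\ln s_j=\eta\ln n_3$. It has a solution $\eta\to0$ as $n_3\to\infty$, and the same limit results. This completes the proof of (C).

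Equation (30) also sharpens the results of [13], whose divergence is $q^2D$. For $q\ge1/2$ the function $\phi''$ is nonincreasing, so the infimum may be restricted to $x+y=1-\delta$. Each such value is realized by classical distributions that are uniform on two blocks, or concentrated on two states if $q\ge1$. Equation (30) is therefore the exact infimum of $D$ at every distance and in every dimension, for classical and quantum states alike. For $q<1/2$, the coefficient in Eq. (36), minimized over $k$, is the best possible in every dimension, since two-block distributions with disjoint supports attain it.

## IV. CONCLUSIONS

We have replaced the inequality $R_q<0$ for open systems with incomplete statistics by optimal quantitative bounds. A measured value of the renormalized entropy now limits how far any bounded observable can have moved from its equilibrium value. Equations (16) and (26) give corresponding bounds when the influx of energy or matter is not compensated by renormalization.

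The function $L$ is exact for each classical system covered by the second part of (A). The factor $\kappa_q$ and the function $\Lambda_q$ are optimal over their classes of systems, and a particular finite system may obey a stronger bound. The value $q=2/3$ marks a change with no counterpart in BG statistics. Below it, coherence between occupied and empty levels can carry a system a given distance from equilibrium at a smaller entropy cost than any classical state.
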